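\documentclass[reqno,10pt,a4paper]{amsart}
\usepackage[a4paper,left=24mm,right=24mm,top=27mm,bottom=30mm]{geometry}
\usepackage{amsmath,amssymb,mathrsfs}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Sph}{\mathbb S^2}
\newcommand{\T}{\mathsf T}
\newcommand{\Lc}{\mathsf L}
\newcommand{\pa}{\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\ls}{\lesssim}
\newcommand{\jb}[1]{\langle #1\rangle}
\DeclareMathOperator{\Av}{Av}

\begin{document}

\title[A short proof of linear stability under anharmonic confinement]
{A short proof of linear stability for the Boltzmann equation with radial anharmonic confining potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}

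\begin{abstract}
We consider the Boltzmann equation in the potentials $\Phi(x)=|x|^p/p$, $p>2$, and $\Phi(x)=\jb{x}^p/p$, $1<p<2$. He, Ji and Li proved that the equation linearized about any equilibrium relaxes at an algebraic rate, modulo five stationary modes. We give a short proof of their theorem, with the same rate, weights and collision kernels, and including the rotating equilibria. A virial weight reduces the problem to a bounded region of phase space. There the five conservation laws and a compactness argument control the solution. This removes the normalization of the equilibrium, the weighted Poincar\'e--Korn theory and the hierarchy of macroscopic estimates used in the original proof. The required Gaussian-weighted collision estimate is proved directly, by one argument for cutoff and non-cutoff kernels.
\end{abstract}

\keywords{Boltzmann equation, confining potential, linear stability, compactness, algebraic decay}
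\subjclass[2020]{35Q20, 35B35, 35B40, 82C40}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
A gas held by an external potential is very dilute far from the center of the trap. Particles on large orbits seldom collide, so relaxation to equilibrium is slow. He, Ji and Li \cite{HJL} quantified this effect for the linearized Boltzmann equation with the potentials
\begin{equation}\label{potential}
\Phi(x)=\frac1p|x|^p\quad(p>2),\qquad\qquad \Phi(x)=\frac1p\jb{x}^p\quad(1<p<2).
\end{equation}

This paper gives a short proof of their linear stability theorem. Most of the original argument is devoted to a coercivity estimate for the macroscopic fields on the whole of $\R^3$. We show that an estimate on a bounded set suffices, and that this estimate may contain a small error term. In that form it follows from Plancherel's theorem and the classification of local Maxwellians.

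\subsection{The Boltzmann equation}
For $t\ge0$ and $(x,v)\in\R^3\times\R^3$, the equation is
\begin{equation}\label{boltzmann}
\pa_tF+\T F=Q(F,F),\qquad \T=v\cdot\nabla_x-\nabla\Phi\cdot\nabla_v,\qquad
Q(F,G)=\int_{\R^3\times\Sph}B\,(F'_*G'-F_*G)\,d\sigma\,dv_*.
\end{equation}
Stars and primes indicate evaluation at $v_*$ and at
\[
v'=\frac{v+v_*}2+\frac{|v-v_*|}2\sigma,\qquad v'_*=\frac{v+v_*}2-\frac{|v-v_*|}2\sigma.
\]
Let $\theta$ be the angle between $v-v_*$ and $\sigma$. Our assumptions on the kernel are as follows.
\begin{itemize}
\item[$\mathbf{(A1)}$] $B=|v-v_*|^\gamma b(\cos\theta)$, where $-3<\gamma\le1$, and $b\ge0$ vanishes for $\theta>\pi/2$.
\item[$\mathbf{(A2)}$] The measure $d\beta(\theta)=2\pi b(\cos\theta)\sin\theta\,d\theta$ satisfies $0<\int_0^{\pi/2}\theta^2\,d\beta<\infty$.
\end{itemize}
They cover both classes considered in \cite{HJL}: nonzero integrable $b$, and $b\sim\theta^{-2-2s}$ with $0<s<1$.

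\subsection{Equilibria and conservation laws}
Put
\[
E=\Phi(x)+\tfrac12|v|^2,\qquad \chi=(1,E,x\times v)\in\R^5,\qquad
\mathcal N=\operatorname{span}\{1,v_1,v_2,v_3,|v|^2\}.
\]
The components of $\chi(x,\cdot)$ lie in the space $\mathcal N$ of collision invariants, and $\T\chi=0$ because $\Phi$ is radial. Hence the \emph{moments} $\int\chi F\,dx\,dv$ are conserved. An \emph{equilibrium} is a positive regular solution of \eqref{boltzmann} with finite mass and energy and no entropy production. By the $H$-theorem, the last condition means that $\log F(t,x,\cdot)\in\mathcal N$.

\subsection{Related works}
We list the closest results, together with the sources of the ideas that we use.

$\bullet$ The local Maxwellian solutions in an external field were determined by Boltzmann \cite{Bol}. Carrapatoso et al.\ \cite{CDHMMS} classified their linear counterparts and proved exponential convergence to them when the collision strength is uniform in $x$. Their proof uses the weighted Korn inequalities of \cite{CDHMM}. For the harmonic potential, nonlinear stability is proved in \cite{CHJ} for the Landau equation and in \cite{HJ} for the cutoff Boltzmann equation.

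$\bullet$ Both theorems below are due to He, Ji and Li \cite{HJL}, whose proof of the stability theorem is the only earlier one known to us. We retain two of their ideas: the weight transfer by the multiplier $x\cdot v$, and the final interpolation between two weights. A weight-transfer lemma already appears in \cite{CHJ}, and Lyapunov weights with an $x\cdot v$ correction are common in kinetic theory \cite{MM,CCEY}. No lemma of \cite{HJL} is used.

$\bullet$ Controlling the macroscopic part by contradiction, through the classification of a limiting local Maxwellian, is a method of Guo \cite{Guo02,Guo10}. Compactness arguments for spatially degenerate collisions with one conservation law appear in \cite{BS,HKL}, and a constructive approach is given in \cite{DHHM}. Our Fourier argument is a finite-dimensional form of velocity averaging \cite{GLPS}.

$\bullet$ The splitting of the collision operator and the cancellation formula in Section \ref{sec:micro} come from the non-cutoff theory \cite{ADVW,Mou,AMUXY}. The only collision estimate that we quote is the classical coercivity inequality \eqref{mouhot} for the kernel $|v-v_*|^\gamma$.

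\subsection{Main difficulties and contributions}
The dissipation of the linearized equation vanishes on $\mathcal N$, and its strength tends to zero as $|x|\to\infty$. Our treatment of these two degeneracies differs from \cite{HJL} in three ways.

\underline{(1). Local macroscopic closure.}
Proposition \ref{prop:local} replaces Sections 5 and 6 of \cite{HJL}. We need no weighted elliptic estimates, Poincar\'e--Korn inequalities, nested weights, corrector functionals, or differential equations for finite-dimensional modes.

\underline{(2). No normalization.}
The transport equation stays in the original variables. Rotation contributes only $o(E)$ to the exponents, so one computation covers all $p$ and all equilibria.

\underline{(3). One collision estimate for all kernels.}
The Gaussian-weighted bounds in \cite[Lemma 4.2]{HJL} are quoted there as standard, and involve an anisotropic norm in the non-cutoff case. We need only a one-sided $L^2$ bound, which is proved in Lemma \ref{lem:weighted}.

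\subsection{Notation and functional setting}\label{sec:setting}
We write $\jb{x}=(1+|x|^2)^{1/2}$. The constants $c,C>0$, and those implicit in $\ls$ and $\sim$, depend only on $p$, $B$, the equilibrium and the parameters fixed in each statement. The equation linearized about an equilibrium $M$ is
\begin{equation}\label{linear}
\pa_tf=\mathcal A_Mf:=-\T f+Q(M,f)+Q(f,M),
\end{equation}
and $\mathcal X_\lambda$ is the space with norm $\|M^{-\lambda}f\|_{L^2(\R^6)}$.

We use the solution concept with which the theorem is stated in \cite{HJL}. The closure of $\mathcal A_M$, defined on a core of smooth rapidly decaying functions, generates a contraction semigroup $S_M(t)$ on $\mathcal X_{1/2}$. For $1/2\le\lambda<1$, data in $\mathcal X_\lambda$ can be approximated in that space by data in the core, and the corresponding strong solutions obey the weighted energy identities. As in \cite{HJL}, this realization is taken as given; estimates are derived for strong solutions and passed to the limit. Our multipliers, $M^{-1}f$, $M^{-2\lambda}f$ and $(x\cdot v)M^{k-2\lambda}f$ with $\frac2{p+2}<k<\frac23$, are the ones used there.

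\subsection{Main results}
The first statement collects \cite[Theorems 1.7 and 1.10]{HJL}. We include its short proof for completeness.

\begin{theorem}[Equilibria]\label{thm:eq}
The equilibria are exactly the functions
\begin{equation}\label{M}
M=m\exp(-\alpha E+Rx\cdot v),\qquad m,\alpha>0,
\end{equation}
where $R$ is a skew-symmetric matrix, and $R=0$ if $p<2$. If $F_0\ge0$ and $0<\int(1+E)F_0<\infty$, then exactly one equilibrium has the same mass, energy and, when $p>2$, angular momentum as $F_0$.
\end{theorem}

The components of $\chi$ are linearly independent, so the Gram matrix $G_M=\int\chi\otimes\chi\,M$ is invertible. If $\int|\chi||f|<\infty$, then
\[
\Pi_Mf=M\,\chi\cdot G_M^{-1}\int_{\R^6}\chi f\,dx\,dv
\]
has the same moments as $f$. The main theorem is \cite[Theorem 1.15]{HJL}.

\begin{theorem}[Linear stability modulo stationary modes]\label{thm:main}
Assume \eqref{potential}, $\mathbf{(A1)}$ and $\mathbf{(A2)}$. Let $M$ be an equilibrium and $1/2<\lambda_2<\lambda_1<1$. If $\int|\chi||f_0|<\infty$ and $f_0-\Pi_Mf_0\in\mathcal X_{\lambda_1}$, then for every $\delta>0$ and $t\ge0$,
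\[
\big\|M^{-\lambda_2}(S_M(t)f_0-\Pi_Mf_0)\big\|_{L^2}
\le C\jb{t}^{-\frac{(\lambda_1-\lambda_2)(p+2)}{2[1+\delta(p+2)]}}
\big\|M^{-\lambda_1}(f_0-\Pi_Mf_0)\big\|_{L^2},
\]
with $C=C(M,B,\lambda_1,\lambda_2,\delta)$. For $1/2<\lambda<1$, the kernel of $\mathcal A_M$ in $\mathcal X_\lambda$ is $\{(\mathsf z\cdot\chi)M:\mathsf z\in\R^5\}$.
\end{theorem}

\begin{remark}
The compactness argument gives no value for $C$. The statement in \cite{HJL} gives none either, but the method used there is better suited to tracking constants.
\end{remark}

\subsection{Ideas and strategies}
After subtracting $\Pi_Mf_0$, we proceed in three steps.

\underline{(1). Large energies.}
Where $\Phi$ exceeds the fraction $\frac2{p+2}$ of a large energy $E$, the virial $x\cdot v$ decreases along trajectories. Elsewhere the collision rate is at least about $M^{2/(p+2)}$. This gives a weighted energy inequality whose only error term lives on a bounded set.

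\underline{(2). Bounded energies.}
A bounded sequence of solutions whose dissipation tends to zero is locally compact. Its limit is a stationary mode with zero moments, and therefore vanishes. This allows us to absorb the error term.

\underline{(3). Interpolation.}
H\"older's inequality turns the resulting time-integrated bound into the rate.

\subsection{Organization of the paper}
Section \ref{sec:eq} classifies the macroscopic solutions of the transport equation and proves Theorem \ref{thm:eq}. Section \ref{sec:proj} reduces Theorem \ref{thm:main} to data with zero moments. Sections \ref{sec:micro}, \ref{sec:macro} and \ref{sec:decay} carry out the three steps above.

\section{Classification of equilibria and conserved moments}\label{sec:eq}

\subsection{Macroscopic solutions of the transport equation}
The following computation is classical \cite{Bol,CDHMMS,HJL}. We need it for weak solutions.

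\begin{lemma}\label{lem:rigid}
Let $I$ be an open interval and let $h\in L^1_{\rm loc}(I\times\R^6)$ satisfy $(\pa_t+\T)h=0$ in distributions. If $h(t,x,\cdot)\in\mathcal N$ for almost every $(t,x)$, then $h=\mathsf z\cdot\chi$ for a constant $\mathsf z\in\R^5$.
\end{lemma}

\begin{proof}
By mollifying in time, we may assume that $h$ is smooth in $t$. Write $h=\mathsf a+\mathsf b\cdot v+\mathsf cE$, with coefficients depending on $(t,x)$. The terms of degree $3,2,1,0$ in $v$ give, in turn,
\[
\nabla\mathsf c=0,\qquad \pa_i\mathsf b_j+\pa_j\mathsf b_i=-\mathsf c'(t)\delta_{ij},\qquad
\nabla\mathsf a=-\pa_t\mathsf b,\qquad \pa_t\mathsf a+\mathsf c'\Phi=\mathsf b\cdot\nabla\Phi.
\]
The tensor $\pa_l\pa_i\mathsf b_j$ is symmetric in $(l,i)$ and antisymmetric in $(i,j)$, so it vanishes. Thus $\mathsf b=-\frac12\mathsf c'x+A(t)x+\mathsf e(t)$ with $A$ skew-symmetric. Since $\pa_t\mathsf b$ is a gradient, $A'=0$, and then $\mathsf a=\frac14\mathsf c''|x|^2-\mathsf e'\cdot x+\mathsf d(t)$. As $Ax\cdot\nabla\Phi=0$, the last equation becomes
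\[
\mathsf c'\big(\Phi+\tfrac12x\cdot\nabla\Phi\big)+\tfrac14\mathsf c'''|x|^2+\mathsf d'
=\mathsf e\cdot\nabla\Phi+\mathsf e''\cdot x.
\]
The left side is even in $x$ and the right side is odd, so both vanish. The function $\Phi+\frac12x\cdot\nabla\Phi$ grows like $|x|^p$ with $p\ne0,2$, whence $\mathsf c'\equiv0$ and $\mathsf d'\equiv0$. Finally, $\nabla\Phi$ is $x$ times a nonconstant radial function, whence $\mathsf e\equiv0$. Therefore $h=\mathsf d+\mathsf cE+Ax\cdot v$ with constant coefficients.
\end{proof}

\subsection{Classification and moment parametrization}
We shall use that
\begin{equation}\label{oE}
|x|^2+|x||v|=o(E)\quad\text{as }E\to\infty,\qquad\text{if }p>2.
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:eq}]
Lemma \ref{lem:rigid}, applied to $\log M$, gives the form \eqref{M}. Integrability in $v$ forces $\alpha>0$, and then $\int M\,dv$ is a multiple of $\exp(-\alpha\Phi+|Rx|^2/(2\alpha))$. For $p<2$ this is integrable only if $R=0$. Conversely, the listed functions solve \eqref{boltzmann} and have finite mass and energy, by \eqref{oE}.

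The second assertion follows from the usual convexity argument for exponential families \cite{BN}. Let $\tilde\chi=\chi$ if $p>2$ and $\tilde\chi=(1,E)$ if $p<2$. The equilibria are the functions $e^{\mathsf z\cdot\tilde\chi}$, with $\mathsf z$ in the open half-space $U$ where the coefficient of $E$ is negative. Set
\[
\Gamma(\mathsf z)=\int_{\R^6}e^{\mathsf z\cdot\tilde\chi}-\mathsf z\cdot\int_{\R^6}\tilde\chi F_0.
\]
This function is lower semicontinuous, equal to $+\infty$ outside $U$, and smooth and strictly convex in $U$. Let $|\mathsf z_n|\to\infty$ and $\mathsf z_n/|\mathsf z_n|\to\mathsf z_*$. If $\mathsf z_*\cdot\tilde\chi>0$ somewhere, the first term of $\Gamma(\mathsf z_n)$ grows exponentially in $|\mathsf z_n|$. Otherwise $\mathsf z_*\cdot\tilde\chi<0$ almost everywhere, and $-\mathsf z_n\cdot\int\tilde\chi F_0\to+\infty$. In both cases $\Gamma(\mathsf z_n)\to+\infty$. Hence $\Gamma$ has exactly one critical point in $U$, and $\nabla\Gamma=0$ is the required equality of moments.
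\end{proof}

\section{Stationary projection and reduction to zero moments}\label{sec:proj}

\subsection{The equation for the relative perturbation}
Fix $M$ as in \eqref{M} and complete the square:
\[
M=\rho(x)\,\mu(v-u(x)),\qquad \mu(v)=e^{-\alpha|v|^2/2},\qquad u=Rx/\alpha,\qquad \rho=me^{-\alpha\Phi+\alpha|u|^2/2}.
\]
Note that $x\cdot u=0$. By \eqref{oE}, and because $R=0$ for $p<2$,
\begin{equation}\label{asymp}
\log M=-\alpha E+o(E),\qquad \log\rho=-\alpha\Phi+o(E)\qquad\text{as }E\to\infty.
\end{equation}
Put $f=Mh$ and $\Delta h=h'+h'_*-h-h_*$. Then \eqref{linear} reads
\begin{equation}\label{eqh}
(\pa_t+\T)h=\Lc_Mh:=\int BM_*\,\Delta h\,d\sigma\,dv_*.
\end{equation}
For fixed $x$, the translation $v\mapsto v-u(x)$ turns $\Lc_M$ into $\rho(x)\Lc$, where $\Lc h=\int B\mu_*\Delta h\,d\sigma\,dv_*$. We use the norms
\[
\|h\|_a^2=\int_{\R^6}h^2M^{1-a}\,dx\,dv,\qquad\text{so that}\quad \|M^{-\lambda}f\|_{L^2}=\|h\|_{2\lambda-1}.
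\]
Since $M$ is bounded, $\|h\|_a\ls\|h\|_{a'}$ for $a\le a'$. From now on, a \emph{solution} is a semigroup solution of \eqref{eqh} with $\|h(0)\|_0<\infty$.

The Dirichlet form at the point $x$ is
\[
D_x(h,g)=-\int g\,\Lc_Mh\,M\,dv=\frac14\int BMM_*\,\Delta h\,\Delta g\,d\sigma\,dv_*\,dv.
\]
With $\mathcal D(h)=\int D_x(h,h)\,dx$, every solution satisfies
\begin{equation}\label{Hthm}
\|h(t)\|_0^2+2\int_0^t\mathcal D(h)\,d\tau=\|h(0)\|_0^2,\qquad \int\chi h(t)M=\int\chi h(0)M.
\end{equation}
Moreover, for $\varphi\in C_c^\infty(\R^3_v)$, the distribution $\int\varphi\,(\pa_t+\T)h\,dv$ is a function of $(t,x)$, and
\begin{equation}\label{weak}
\Big|\int\varphi\,(\pa_t+\T)h\,dv\Big|=|D_x(h,\varphi/M)|\le C_\varphi(x)\,D_x(h,h)^{1/2},
\end{equation}
with $C_\varphi$ locally bounded. This follows from the Cauchy--Schwarz inequality and $\mathbf{(A2)}$, because $|\Delta(\varphi/M)|\ls\theta|v-v_*|$ locally uniformly in $x$. These facts extend from strong solutions to all solutions: applied to differences, \eqref{Hthm} shows that the approximations also converge in the seminorm $(\int_0^t\mathcal D)^{1/2}$.

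\subsection{Stationary modes}\label{sec:modes}
If $h(0)=\mathsf z\cdot\chi$, then \eqref{Hthm} gives $\int h(t)h(0)M=\|h(0)\|_0^2\ge\|h(t)\|_0^2$, so $h(t)=h(0)$. Thus the functions $(\mathsf z\cdot\chi)M$ are stationary. They belong to every $\mathcal X_\lambda$ with $\lambda<1$, by \eqref{asymp}. In particular $S_M(t)f_0-\Pi_Mf_0=S_M(t)(f_0-\Pi_Mf_0)$, and it suffices to study solutions with \emph{zero moments}, $\int\chi hM=0$.

For the rest of the paper we fix
\begin{equation}\label{k}
\frac2{p+2}<k<\frac23.
\end{equation}

\section{Microscopic estimates and far-field weight transfer}\label{sec:micro}

\subsection{The linearized collision operator}
Let $P$ be the orthogonal projection onto $\mathcal N$ in $L^2(\mu\,dv)$. We quote the following inequality, which is \cite[Theorem 1.1]{Mou} for a constant angular kernel: if $-3<\gamma\le1$ and $h\in L^2(\jb{v}^{\max(\gamma,0)}\mu\,dv)$, then
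\begin{equation}\label{mouhot}
\int\jb{v}^\gamma|h-Ph|^2\mu\,dv\ls\int_{\R^6\times\Sph}|v-v_*|^\gamma(\Delta h)^2\mu\mu_*\,d\sigma\,dv_*\,dv.
\end{equation}
For functions of $(x,v)$, let $\mathsf P$ be the orthogonal projection onto $\mathcal N$ in $L^2(M\,dv)$ at each $x$.

\begin{lemma}[Local microscopic coercivity]\label{lem:coercive}
For every bounded set $\Omega\subset\R^6$ and every solution $h$,
\[
\int_0^t\!\!\int_\Omega|h-\mathsf Ph|^2\le C_\Omega\int_0^t\mathcal D(h).
\]
\end{lemma}

\begin{proof}
By translation in $v$, integration in $(t,x)$ and approximation, it suffices to prove \eqref{mouhot} with $B$ in place of $|v-v_*|^\gamma$; compare \cite{BM}. Replacing $b$ by $\min(b,1)$, we may assume that $b$ is bounded. Fix $V=(v+v_*)/2$ and $r=|v-v_*|/2$, which determine $|v-v_*|^\gamma\mu\mu_*$, and write $v=V+r\omega$. Then $\Delta h=\psi(\sigma)-\psi(\omega)$, where $\psi(\omega)=h(V+r\omega)+h(V-r\omega)$. Expand $\psi=\sum\psi_l$ in spherical harmonics. The Funk--Hecke formula gives
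\[
\iint b(\omega\cdot\sigma)|\psi(\sigma)-\psi(\omega)|^2\,d\sigma\,d\omega=2\sum_{l\ge1}\kappa_l\|\psi_l\|_{L^2(\Sph)}^2,
\qquad \kappa_l=\int(1-P_l(\cos\theta))\,d\beta,
\]
where $P_l$ is the Legendre polynomial. Each $\kappa_l$ is positive and $\kappa_l\to\int d\beta>0$, so $\inf_{l\ge1}\kappa_l>0$. For the constant kernel in \eqref{mouhot}, the same formula holds with $\kappa_l=4\pi$. Integration in $(V,r)$ concludes the proof.
\end{proof}

\begin{lemma}[Gaussian weights]\label{lem:weighted}
Let $0<a<1$. There are $\xi_0,c,C>0$ such that, for every $\xi\in\R^3$ with $|\xi|\le\xi_0$, the weight $W_\xi=\mu^{-a}(1+\mu^k\,\xi\cdot v)$ lies between $\frac12\mu^{-a}$ and $2\mu^{-a}$, and
\[
2\int W_\xi\,h\,\Lc h\,\mu\,dv\le\int\big(C\mu-c\jb{v}^\gamma\big)\,h^2\mu^{1-a}\,dv
\]
whenever $\mu^{(1-a)/2}h$ is smooth and rapidly decaying.
\end{lemma}

\begin{proof}
The bounds on $W_\xi$ hold for small $\xi_0$ because $\mu^kv$ is bounded. Let $\Av_\theta$ be the mean over the circle of $\sigma$ with deviation angle $\theta$. Split $\Lc=J+K=\int(J_\theta+K_\theta)\,d\beta$, where
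\[
J_\theta h=\int|v-v_*|^\gamma\mu_*\Av_\theta(h'-h)\,dv_*,\qquad
K_\theta h=\int|v-v_*|^\gamma\mu_*\Av_\theta(h'_*-h_*)\,dv_*.
\]
Below, $\eta$ denotes small positive exponents. We repeatedly use that $\int|v-y|^\kappa\mu(y)^\eta\,dy\sim\jb{v}^\kappa$ for $\kappa>-3$. In particular, $\nu:=|\cdot|^\gamma*\mu\sim\jb{v}^\gamma$.

The triangle with vertices $v$, $y=v'_*$ and $v_*$ has a right angle at $y$ and the angle $\theta/2$ at $v$. Hence $v_*=y+sz$, where $s=\tan(\theta/2)\le1$ and $z$ lies on the circle $\{z\perp v-y,\ |z|=|v-y|\}$. Let $\Av_z$ be the mean over this circle. In polar coordinates centered at $v$, the directions of $v_*$ and $y$ play symmetric roles, and $|v-v_*|=\sqrt{1+s^2}\,|v-y|$. This gives the cancellation formula
\begin{equation}\label{cancel}
\int|v-v_*|^\gamma\Av_\theta F(v_*,v'_*)\,dv_*=(1+s^2)^{\frac{3+\gamma}2}\int|v-y|^\gamma\Av_zF(y+sz,y)\,dy.
\end{equation}

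\medskip\noindent\textit{Step 1: The operator $J$.}
We have $2hJh\le J(h^2)$, and $J$ is symmetric in $L^2(\mu\,dv)$. Since $W_\xi>0$,
\begin{equation}\label{J1}
2\int W_\xi\,hJh\,\mu\le\int h^2(JW_\xi)\,\mu.
\end{equation}
We bound $JW_\xi$ pointwise. From $\mu\mu_*=\mu'\mu'_*$ we get
\[
\mu^aJ_\theta\mu^{-a}=\int|v-v_*|^\gamma\Av_\theta\big(\mu_*^{1-a}(\mu'_*)^a-\mu_*\big)\,dv_*.
\]
By Young's inequality, the bracket is at most $a(\mu'_*-\mu_*)$. Hence \eqref{cancel} gives
\[
\mu^aJ_\theta\mu^{-a}\le a\big((1+s^2)^{\frac{3+\gamma}2}-1\big)\nu\le C_0\theta^2\nu.
\]
We use this for $\theta<\theta_0$, where $\theta_0>0$ is so small that $C_0\int_0^{\theta_0}\theta^2d\beta<\int_{\theta_0}^{\pi/2}d\beta$. For $\theta\ge\theta_0$, the identity $|v_*-v'_*|=\sin(\theta/2)|v-v_*|$ gives $|v|\ls|v_*|+|v'_*|$. Then $\mu_*^{1-a}(\mu'_*)^a\le(\mu\mu_*)^\eta$, and so $\mu^aJ_\theta\mu^{-a}\le(C\mu^\eta-1)\nu$. Integrating in $\theta$,
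\begin{equation}\label{J2}
\mu^aJ\mu^{-a}\le(C\mu^\eta-c)\jb{v}^\gamma.
\end{equation}

Next let $\psi=\mu^{k-a}v$, so that $W_\xi=\mu^{-a}+\xi\cdot\psi$, and fix $\max(a-k,0)<a'<a$. Then $|\nabla\psi|+|\nabla^2\psi|\ls\mu^{-a'}$, which is at most $(\mu\mu_*)^{-a'}$ on the segment $[v,v']$. Also $|v'-v|=\sin(\theta/2)|v-v_*|$ and $\Av_\theta(v'-v)=-\sin^2(\theta/2)(v-v_*)$. Taylor's formula therefore yields
\begin{equation}\label{J3}
|J_\theta\psi|\ls\theta^2\jb{v}^{\gamma+2}\mu^{-a'}\ls\theta^2\jb{v}^\gamma\mu^{-a}.
\end{equation}

\medskip\noindent\textit{Step 2: The operator $K$.}
By \eqref{cancel},
\[
K_\theta h(v)=\int|v-y|^\gamma\big(\Theta(s)-\Theta(0)\big)h(y)\,dy,\qquad
\Theta(s)=(1+s^2)^{\frac{3+\gamma}2}\Av_z\mu(y+sz).
\]
The function $\Theta$ is even, so
\[
|\Theta(s)-\Theta(0)|\le s^2\sup_{[0,1]}|\Theta''|
\ls\theta^2\jb{v}^4\jb{y}^4\sup\big\{\mu(y+z):z\perp v-y,\ |z|\le|v-y|\big\}.
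\]
For such $z$, orthogonality gives $\mu(v)\mu(y+z)=\mu(y)\mu(v+z)$. Moreover $|z|\le|(v+z)-(y+z)|$, so $|v|+|y|\le3(|v+z|+|y+z|)$. Since $\mu\le1$, it follows that
\[
\mu(v)^{1-a}\mu(y+z)\le\big[\mu(v)\mu(y)\,\mu(v+z)\mu(y+z)\big]^{\frac{1-a}2}\le\big[\mu(v)\mu(y)\big]^{\frac{1-a}2+2\eta}.
\]
Put $g=\mu^{(1-a)/2}|h|$. Using $2g(v)g(y)\le g(v)^2+g(y)^2$, we obtain
\begin{equation}\label{K}
\Big|\int W_\xi\,hK_\theta h\,\mu\Big|\ls\theta^2\iint|v-y|^\gamma\mu(v)^\eta\mu(y)^\eta g(v)g(y)\,dy\,dv
\ls\theta^2\int\mu^\eta\jb{v}^\gamma g^2.
\end{equation}

By \eqref{J1}--\eqref{K} and $\mathbf{(A2)}$,
\[
2\int W_\xi\,h\,\Lc h\,\mu\le\int\big(C\mu^\eta+C|\xi|-c\big)\jb{v}^\gamma g^2.
\]
For small $\xi_0$ the bracket is at most $-c/2$ outside a ball, and inside that ball $\mu\sim1$.
\end{proof}

\subsection{Transfer of velocity weights to confinement weights}

\begin{proposition}\label{prop:far}
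Let $0<a<1$. There is $N>0$ such that every solution with $\|h(0)\|_a<\infty$ satisfies
\begin{equation}\label{far}
\|h(t)\|_a^2+\int_0^t\|h\|_{a-k}^2\ls\|h(0)\|_a^2+\int_0^t\!\!\int_{\{E\le N\}}h^2,\qquad t\ge0.
\end{equation}
\end{proposition}

\begin{proof}
Choose $\eps>0$ so small that $\xi(x)=\eps\rho(x)^kx$ satisfies $|\xi|\le\xi_0$ on $\R^3$. Since $x\cdot u=0$,
\[
W:=M^{-a}(1+\eps M^k\,x\cdot v)=\rho^{-a}\,W_{\xi(x)}(v-u).
\]
In particular $W\sim M^{-a}$. Multiply \eqref{eqh} by $2WhM$, use $\T M=0$, and apply Lemma \ref{lem:weighted} at each $x$. For a strong solution this gives
\[
\frac d{dt}\int Wh^2M\le\int\Xi\,h^2M^{1-a+k},\qquad
\Xi=\eps\,\T(x\cdot v)-c\,\rho M^{-k}\jb{v-u}^\gamma+CM^{1-k}.
\]
We claim that $\Xi\to-\infty$ as $E\to\infty$. The last term is bounded. By \eqref{potential} and \eqref{asymp},
\[
\T(x\cdot v)=|v|^2-x\cdot\nabla\Phi=2E-(p+2)\Phi+O(1),\qquad
\rho M^{-k}\jb{v-u}^\gamma=e^{\alpha(kE-\Phi)+o(E)}.
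\]
Fix $\frac2{p+2}<k'<k$. Where $\Phi\ge k'E$, the first quantity tends to $-\infty$. Where $\Phi\le k'E$, it is $O(E)$, while the second grows exponentially in $E$. This proves the claim.

Hence $\Xi\le-1+C\mathbf 1_{\{E\le N\}}$ for some $N$, and integration in time gives \eqref{far}. The estimate extends to all data with $\|h(0)\|_a<\infty$ by approximation and Fatou's lemma.
\end{proof}

\section{Macroscopic closure on bounded sets}\label{sec:macro}
We now control the last term of \eqref{far}. The time interval on the left below is strictly inside the one on the right, so that only interior compactness is needed.

\begin{proposition}\label{prop:local}
For all $N,\eps>0$ there is $C>0$ such that every solution with zero moments satisfies
\[
\int_1^2\!\!\int_{\{E\le N\}}h^2\le\eps\int_0^3\|h\|_{-k}^2+C\int_0^3\mathcal D(h).
\]
\end{proposition}

\begin{proof}
Otherwise there are solutions $h_n$ with zero moments such that
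\begin{equation}\label{contra}
\int_1^2\!\!\int_{\{E\le N\}}h_n^2=1,\qquad \int_0^3\|h_n\|_{-k}^2\le\frac1\eps,\qquad \int_0^3\mathcal D(h_n)\to0.
\end{equation}
Write $h_n=q_n+g_n$ with $q_n=\mathsf Ph_n$. By Lemma \ref{lem:coercive}, $g_n\to0$ in $L^2_{\rm loc}((0,3)\times\R^6)$.

\medskip\noindent\textit{Step 1: The weak limit vanishes.}
Along a subsequence, $h_n\rightharpoonup h$ in $L^2((0,3)\times\R^6;M^{1+k})$. Then $q_n\rightharpoonup h$ locally, so $h(t,x,\cdot)\in\mathcal N$ almost everywhere. By \eqref{weak}, $(\pa_t+\T)h=0$. Lemma \ref{lem:rigid} gives $h=\mathsf z\cdot\chi$. Since $\int|\chi|^2M^{1-k}<\infty$, the condition $\int\chi h_nM=0$ passes to the limit. Thus $G_M\mathsf z=0$, and $h=0$.

\medskip\noindent\textit{Step 2: The convergence is locally strong.}
Take $\zeta\in C_c^\infty((0,3)\times\R^3_x)$ equal to $1$ on $[1,2]\times\{\Phi\le N\}$, and set
\[
H_n=(\pa_t+v\cdot\nabla_x)(\zeta h_n)=\zeta\,(\pa_t+\T)h_n+\zeta\,\nabla\Phi\cdot\nabla_vh_n+h_n\,(\pa_t+v\cdot\nabla_x)\zeta.
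\]
Fix a nonzero smooth $\varphi(v)\ge0$ supported in the unit ball $B_1$, and define the seminorm
\[
[g]=\sum_{j\in\mathbb N_0^3,\ |j|\le3}\Big|\int v^j\varphi(v)\,g(v)\,dv\Big|.
\]
By \eqref{weak}, \eqref{contra} and an integration by parts in $v$, the functions $[H_n]$ are bounded in $L^2(\R^4_{t,x})$.

On complex polynomials of degree at most three, $[\,\cdot\,]$ is a norm. A product of nonzero polynomials is nonzero. By homogeneity and compactness of finite-dimensional spheres, we therefore have
\begin{equation}\label{symbol}
|\omega|\,[q]\ls[(\omega_0+v\cdot\omega')q]\qquad\text{for all }\omega=(\omega_0,\omega')\in\R\times\R^3,\quad q\in\mathcal N+i\mathcal N.
\end{equation}
Let a hat denote the Fourier transform in $(t,x)$. Applying \eqref{symbol} to $\widehat{\zeta q_n}=\widehat{\zeta h_n}-\widehat{\zeta g_n}$ gives
\[
\big[\widehat{\zeta q_n}(\omega)\big]\ls|\omega|^{-1}\big[\widehat{H_n}(\omega)\big]+\big\|\widehat{\zeta g_n}(\omega)\big\|_{L^2(B_1)}.
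\]
By Plancherel's theorem,
\[
\limsup_{n\to\infty}\int_{|\omega|>A}\big[\widehat{\zeta q_n}\big]^2\,d\omega\ls A^{-2}\qquad\text{for every }A>0.
\]
The coefficients of $\zeta q_n$ have fixed compact support and tend weakly to zero in $L^2(\R^4)$. Their Fourier transforms are thus uniformly bounded and tend to zero pointwise, so the integral over $|\omega|\le A$ tends to zero. Letting $A\to\infty$, we find that these coefficients tend to zero strongly in $L^2(\R^4)$. Together with $g_n\to0$, this contradicts the first relation in \eqref{contra}.
\end{proof}

\section{Algebraic relaxation modulo stationary modes}\label{sec:decay}

\subsection{The integrated estimate}

\begin{proposition}\label{prop:int}
Let $0<a<1$. Every solution with zero moments and $\|h(0)\|_a<\infty$ satisfies
\begin{equation}\label{integrated}
\sup_{\tau\ge t}\|h(\tau)\|_a^2+\int_t^\infty\|h\|_{a-k}^2\ls\|h(t)\|_a^2,\qquad t\ge0.
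\end{equation}
\end{proposition}

\begin{proof}
By time translation it suffices to take $t=0$. Given $T>0$, apply Proposition \ref{prop:local}, with the $N$ of Proposition \ref{prop:far}, on all intervals $(j,j+3)\subset(0,T)$ with $j$ an integer. Their middle thirds cover $(0,T)$ except for a set of length at most $3$, on which we use $\int_{\{E\le N\}}h^2\ls\|h\|_0^2$. By \eqref{Hthm},
\[
\int_0^T\!\!\int_{\{E\le N\}}h^2\le3\eps\int_0^T\|h\|_{-k}^2+C_\eps\|h(0)\|_0^2.
\]
Insert this into \eqref{far}, whose two sides are finite. Since $\|h\|_{-k}\ls\|h\|_{a-k}$, the first term is absorbed for a small $\eps$ independent of $T$. The second is $\ls\|h(0)\|_a^2$. As $T$ is arbitrary, \eqref{integrated} follows.
\end{proof}

\subsection{Proof of the linear stability theorem}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Choose $k$ as in \eqref{k} with $k\le\frac2{p+2}+2\delta$. Set
\[
a_i=2\lambda_i-1,\qquad r=\frac{a_1-a_2}k,\qquad \vartheta=\frac r{1+r},
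\qquad\text{so that}\quad a_2=(1-\vartheta)a_1+\vartheta(a_2-k).
\]
By Section \ref{sec:modes}, $h(t)=M^{-1}(S_M(t)f_0-\Pi_Mf_0)$ is a solution with zero moments. We may assume that $\|h(0)\|_{a_1}=1$. Then \eqref{integrated} gives $\|h(t)\|_{a_1}\ls1$. By H\"older's inequality, $Y(t)=\|h(t)\|_{a_2}^2$ satisfies
\[
Y\ls1,\qquad Y^{1/\vartheta}\ls\|h\|_{a_2-k}^2.
\]
Both parts of \eqref{integrated}, now with $a=a_2$, give
\[
t\,Y(2t)^{1/\vartheta}\ls\int_t^{2t}Y^{1/\vartheta}\ls\int_t^\infty\|h\|_{a_2-k}^2\ls Y(t).
\]
Because $r-\vartheta=r\vartheta$, the function $Z(t)=t^rY(t)$ obeys $Z(2t)\le CZ(t)^\vartheta$. The finite number $Z_T=\sup_{[0,T]}Z$ therefore satisfies $Z_T\le CZ_T^\vartheta$, and is bounded independently of $T$. Hence $\|h(t)\|_{a_2}\ls\jb{t}^{-r/2}$, where
\[
\frac r2=\frac{\lambda_1-\lambda_2}k\ge\frac{(\lambda_1-\lambda_2)(p+2)}{2[1+\delta(p+2)]}.
\]
This is the asserted decay.

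The functions $(\mathsf z\cdot\chi)M$ lie in the kernel of $\mathcal A_M$ by Section \ref{sec:modes}. Conversely, let $f\in\mathcal X_\lambda$ be stationary, with $1/2<\lambda<1$. Applying the decay estimate with $\lambda_1=\lambda$ and letting $t\to\infty$ gives $f=\Pi_Mf$.
\end{proof}

\end{document}
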